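# Maximal Hidden Multistability in Chains of Kerr Cavities

Claude

*Autonomous unpublished manuscript*

***Abstract.*** A hysteresis loop that looks bistable can enclose further stable states that slow sweeps of the drive never reach. One such hidden state has been observed in two coupled Kerr cavities. In this Letter, we determine how many there can be. For a chain of $N$ Kerr cavities driven at one end, with arbitrary linear feedback to the drive port, we prove that at most $(3^N+1)/2$ steady states are stable, so that at most $(3^N-3)/2$ are hidden. Both bounds are attained for every $N$ with a single linear filter mode. Two, three and four cavities can thus hide 3, 12 and 39 states, and a rectangular pulse of fixed height selects any of them by its duration. Without feedback, a passive reciprocal chain can still hide $2^N-2$ states. All results are analytical.

*Introduction.* The stable states of a nonlinear system are usually mapped by sweeping a drive up and down. Bi *et al.* showed theoretically that this procedure can miss a state folded inside the hysteresis loop [1]. A state of this kind has been reported in Rydberg vapor [2]. Zhang *et al.* realized hidden tristability in two coupled acoustic Kerr cavities and reached the hidden state with sound pulses [3]. They suggested that more cavities could support hierarchies of hidden states.

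We know of no result that fixes how many states such a system can hide. The natural benchmark is binary. Four stable states have been found for two driven Kerr cavities [4] and for a cavity-magnonic dimer [5]. Networks of $N$ bistable elements, or hysterons, have up to $2^N$ states. Some can be inaccessible to quasistatic driving [6,7], yet addressable by fast driving [8,9].

In this Letter, we show that the capacity of a Kerr chain is ternary. We first prove an upper bound for the $N$-cavity version of the model of Ref. [3], allowing linear feedback. We then reach it with two ingredients. The first is a choice of detunings that makes the response curve a Chebyshev polynomial. The second is a filter that stabilizes all rising branches of this curve at once. Finally, we treat the chain without feedback.

*Theoretical model and the ceiling on hidden states.* In the frame rotating with the drive, and with the loss rate set to one, the model is

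$$i\dot\psi_j=(\Delta_j-i+k_j|\psi_j|^2)\psi_j+g(\psi_{j-1}+\psi_{j+1}),\qquad j=1,\dots,N, \tag{1}$$

with $\psi_0\equiv0$ and $g\psi_{N+1}\equiv A+u$. The detunings $\Delta_j$ and Kerr coefficients $k_j\ne0$ are real, $g>0$ is the coupling, and $A\ge0$ is the drive amplitude. The feedback $u$ is the output of any stable, finite-dimensional, complex-linear, time-invariant filter fed by the $\psi_j$. The model of Ref. [3] is the case $N=2$, $u=0$.

Choose the amplitude unit so that $|k_N|=1$, and set

$$\psi_j=(-i)^{N-j+1}|k_j|^{-1/2}\phi_j,\quad \sigma_j=\operatorname{sgn}k_j,\quad \delta_j=-\sigma_j\Delta_j,\quad \rho_j=g|k_j/k_{j+1}|^{1/2}.$$

Then

$$\dot\phi_j=-[1+i\sigma_j(|\phi_j|^2-\delta_j)]\phi_j+\rho_j\phi_{j+1}-\frac{g^2}{\rho_{j-1}}\phi_{j-1}, \tag{2}$$

with $\phi_0\equiv0$ and $\rho_N\phi_{N+1}\equiv A+u$. Every choice of $\delta_j$, $\rho_j>0$ and $g>0$ comes from a chain (1). Equation (2) also makes sense at $g=0$, where it is a one-way cascade from cavity $N$ to cavity 1. We use this limit as a starting point for perturbation.

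A steady state is *stable* if all eigenvalues of its Jacobian have negative real part. A *sweep* starts from rest at $A=0$ and changes $A$ within $[0,A_{\max}]$ in sufficiently small steps. It may reverse any number of times, and the system settles after each step.

We consider systems in which sweeps visit only two branches: a lower state (LS) for $A\le A_\uparrow$ and a higher state (HS) for $A\ge A_\downarrow$, with $A_\downarrow<A_\uparrow$. Any further stable state at a drive inside this loop is *hidden*. Following Ref. [3], it is *fully hidden* if its whole branch lies strictly inside the loop.

**Theorem 1.** *For any parameters, any filter and any $A>0$, there are at most $3^N$ steady states, and at most $(3^N+1)/2$ are stable. Hence at most $(3^N-3)/2$ hidden states coexist.*

*Proof.* We solve from the undriven end, as is standard for nonlinear chains [10]. Let $I=|\phi_1|^2$. By induction, the steady-state equations give $\phi_j=\phi_1P_j(I)$, where $P_j$ is a polynomial of degree $(3^{j-1}-1)/2$. The steady value of $u$ is a linear combination of the $\phi_j$. The last equation therefore reads

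$$A=F(\phi_1)\equiv\phi_1P(I),\qquad \deg P=(3^N-1)/2 .$$

Steady states correspond one to one, through $\phi_1=A/P(I)$, to the positive roots of

$$Q(I)\equiv I|P(I)|^2=A^2,\qquad \deg Q=3^N. \tag{3}$$

Next linearize about a steady state, treating each complex amplitude as a real two-vector, and let $s$ be the Laplace variable. The first $N-1$ equations express all perturbations through the perturbation $\xi$ of $\phi_1$. The last equation gives the required drive perturbation as $M(s)\xi$, where $M$ is a $2\times2$ matrix. Performing the same block elimination on the characteristic determinant of the Jacobian $J$ gives

$$\chi(s)\equiv\det(s-J)=C\,\chi_f(s)\det M(s),\qquad C=\prod_{j<N}\rho_j^2 . \tag{4}$$

Here $\chi_f$ is the characteristic polynomial of the filter, and $\chi_f(0)>0$. No sign arises, because permutations of $2\times2$ blocks are even.

The matrix $M(0)$ is the real derivative of $F$, so

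$$\det M(0)=|P+IP'|^2-|IP'|^2=Q'(I),\qquad M(0)(i\phi_1)=iA. \tag{5}$$

Stability requires $\chi(0)>0$, hence $Q'(I)>0$. Between two roots of Eq. (3) with $Q'>0$ lies another root. If $S$ states are stable, then $2S-1\le3^N$. Subtracting LS and HS gives the last claim. ∎

In particular, one Kerr cavity hides no steady state, whatever filter is attached.

*Design of a chain that reaches the ceiling.* We use a filter with one complex mode $b$:

$$w=\sum_{j=1}^{N-1}c_j\phi_j,\qquad \dot b=w-b,\qquad u=w-b+c_0\phi_1 . \tag{6}$$

The part $w-b$ has transfer function $s/(s+1)$ and vanishes in every steady state, so $Q$ does not depend on $c_1,\dots,c_{N-1}$. Such washout filters are a standard way to change the stability of an equilibrium without moving it [11]. The condition $Q'>0$ above is their familiar odd-number limitation [11,12]. Our task is to make one fixed filter stabilize every state that this limitation permits.

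At $g=c_0=0$, the steady intensities $n_j=|\phi_j|^2$ obey

$$\rho_j^2n_{j+1}=q_j(n_j),\qquad A^2=q_N(n_N),\qquad q_j(n)=n[1+(n-\delta_j)^2]. \tag{7}$$

For a fixed input, cavity $j$ has the characteristic polynomial

$$s^2+2s+q_j'(n_j). \tag{8}$$

Let $\lambda$ denote the parameters other than $A$. Our reference point $\lambda_*$ has

$$\delta_j=\sqrt3,\qquad \rho_j^2=4/3,\qquad g=c_0=0 ,$$

with gains $c_1,\dots,c_{N-1}$ to be fixed in Lemma 2. Put $n_*=2/\sqrt3$, $A_*^2=8/(3\sqrt3)$ and $y_j=n_j/n_*-1$. At $\lambda_*$ we have $q_j=A_*^2(1+y_j^3)$, and therefore

$$y_{j+1}=y_j^3,\qquad q_j'=4y_j^2,\qquad Q=A_*^2\big(1+y_1^{3^N}\big). \tag{9}$$

The steady state is unique and continuous in $A$. At $A=A_*$, every cavity sits at the cusp where its bistability begins, and all $3^N$ roots of Eq. (3) coincide. The first lemma separates these roots in the order needed for hiding.

**Lemma 1.** *Arbitrarily close to $\lambda_*$ there are parameters with $g>0$ for which $Q$ has $3^N-1$ nondegenerate critical points at $I>0$, with the following properties. Every local minimum lies below every local maximum. The first maximum is strictly the highest, and the last minimum is strictly the lowest.*

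*Proof.* Start with $g=c_0=0$. For $\theta_j>0$, set

$$\delta_j=\sqrt3\coth\theta_j,\qquad n_j=\frac{2\cosh\theta_j+X_j}{\sqrt3\sinh\theta_j}.$$

Expanding $q_j$ about its inflection point $X_j=0$ gives

$$q_j=\frac{2\cosh3\theta_j+X_j^3-3X_j}{(\sqrt3\sinh\theta_j)^3}.$$

Choose $\rho_j$ so that Eq. (7) maps $X_j=0$ to $X_{j+1}=0$. Then Eq. (7) becomes

$$X_{j+1}=a_j(X_j^3-3X_j),\quad a_j=\frac{\cosh\theta_{j+1}}{\cosh3\theta_j},\quad A^2=\bar q\left[1+\frac{X_N^3-3X_N}{2\cosh3\theta_N}\right], \tag{10}$$

where $\bar q$ is the value of $q_N$ at $X_N=0$.

Take $\theta_j=3^{j-1}\theta$, so that every $a_j=1$. The Chebyshev polynomials satisfy $X^3-3X=2T_3(X/2)$ and $T_m\circ T_n=T_{mn}$. Hence, exactly,

$$Q=\bar q\left[1+\frac{T_{3^N}(X_1/2)}{\cosh(3^N\theta)}\right]. \tag{11}$$

This polynomial has $3^N-1$ nondegenerate critical points in $|X_1|<2$. All its maxima are equal, and so are all its minima. As $\theta\to\infty$, the parameters tend to $\lambda_*$ and the critical points tend to $I=n_*$.

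To break the ties, set $c_0=\varepsilon P_*$, where $P_*$ is $P(n_*)$ evaluated at $\lambda_*$. This replaces $P$ by $P-\varepsilon P_*$. The critical value at a critical point $I_m$ then changes by

$$-\varepsilon V(I_m)+O(\varepsilon^2),\qquad V(I)=2I\operatorname{Re}\big[\overline{P_*}P(I)\big].$$

At $\lambda_*$ we have $V'(n_*)=|P_*|^2+Q'(n_*)=4/3$. For large $\theta$, the function $V$ is therefore strictly increasing on an interval containing all the critical points. Fix such a $\theta$ and take $\varepsilon>0$ small. The maxima now decrease strictly from left to right, and so do the minima, while all minima stay below all maxima. These strict inequalities persist for small $g>0$. ∎

Without the filter, the Jacobian at $(\lambda_*,A_*)$ has $N$ zero eigenvalues. The second lemma removes all but one.

**Lemma 2.** *For any $A_{\max}>A_*$ there are arbitrarily small gains $c_1,\dots,c_{N-1}$ with the following property at $\lambda_*$. The steady state is stable for all $A\in[0,A_{\max}]$ except $A_*$. At $A_*$, zero is a simple eigenvalue and all other eigenvalues have negative real part.*

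*Proof.* Since $g=0$, cavities $m,\dots,N$ and a filter fed only by them form a closed system. We prove the claim for this system by downward induction on $m$. For $m=N$ the filter has no input, and the claim follows from Eqs. (8) and (9).

Assume the claim for $m+1$, and add cavity $m$ with $c_m=0$. The new characteristic polynomial $\chi_0$ is the old one times $s^2+2s+4y_m^2$. All its roots lie in the open left half plane, except for a double zero at $A=A_*$.

Now turn on $c_m=c$, viewed as a real $2\times2$ matrix. In Eq. (4) for this subchain, $M$ is replaced by $M-cs/(s+1)$, and $\chi_f=(s+1)^2$. Thus

$$\chi(s)=\chi_0(s)-Cs(s+1)\operatorname{tr}[\operatorname{adj}M(s)\,c]+C|c|^2s^2. \tag{12}$$

At $A_*$, Eq. (5) shows that $M(0)$ has rank one. Hence $\operatorname{adj}M(0)=e\,l^{T}$ for nonzero real vectors $e,l$, and the trace at $s=0$ equals $l^Tce$. Choose a unit complex number $\hat c$ with $l^T\hat ce<0$, and put $c=\kappa\hat c$. At $A_*$, the coefficient of $s$ in $\chi$ is then a positive constant times $\kappa$.

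Near $(A,\kappa)=(A_*,0)$, factor

$$\chi(s)=(s^2+\alpha_1s+\alpha_0)R(s),$$

where the quadratic holds the two small roots. The roots of $R$ have negative real part, so $R(0)>0$. The factors are coprime, so their coefficients are analytic functions of those of $\chi$. In particular, $\partial_\kappa\alpha_1$ is continuous in $(A,\kappa)$.

By Eq. (12), $\chi(0)$ does not depend on $\kappa$. Therefore $\alpha_0>0$ for $A\ne A_*$, and $\alpha_0=0$ at $A_*$. At $A_*$ the coefficient of $s$ in $\chi$ is $\alpha_1R(0)$, so $\partial_\kappa\alpha_1>0$ at $(A_*,0)$ and nearby. At $\kappa=0$ no root has positive real part, so $\alpha_1\ge0$.

It follows that $\alpha_1>0$ for all small $\kappa>0$, throughout a fixed neighborhood of $A_*$. This proves the claim there. On the compact remainder of $[0,A_{\max}]$, stability at $\kappa=0$ persists for small $\kappa$. ∎

*Proof of maximal multistability and hidden states.* A simple zero eigenvalue lets the static curve $Q$ control the dynamics. We use the reduction theorem of center-manifold theory [13], which states the following. Suppose that an equilibrium of a smooth family of vector fields has a simple zero eigenvalue, and that all other eigenvalues have negative real part. Then there are local coordinates $(z,v)$, of any prescribed finite smoothness in the state and parameters, in which

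$$\dot z=G(z;\lambda,A),\qquad \dot v=[B+E(z,v;\lambda,A)]v .$$

Here $z$ is a scalar, $B$ is a stable matrix, and $E$ vanishes at the base point. Thus $v$ decays exponentially while the orbit stays nearby.

**Lemma 3.** *Let a steady state with $A>0$ satisfy this spectral condition and be a limit of stable steady states. For nearby states and parameters, $z$ can be chosen to equal $I$ on $v=0$, and*

$$\dot z=\mu(z;\lambda,A)\,[A^2-Q(z)],\qquad \mu>0. \tag{13}$$

*Moreover, suppose that the drive jumps from $A$ to $A'$ while the system rests in a steady state of intensity $I$. The system then converges to the first root of $Q=A'^2$ met on moving from $I$ in the direction of $A'-A$. If the neighborhood contains no such root, the orbit leaves it in that direction.*

*Proof.* By Eq. (5), the singular matrix $M(0)$ has range $i\mathbb R$, and its kernel does not contain $i\phi_1$. The null vector of $J$ therefore changes $I$ to first order. So $I$ is a valid coordinate on $v=0$, and we reparametrize $z$ accordingly.

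Write the full system as $\dot x=f(x)$ and the curve $v=0$ as $x=h(z;\lambda,A)$. Invariance means $h_zG=f(h)$. Differentiating in $A$ at the base point gives $h_zG_A=Jh_A+f_A$. If $G_A=0$, the linearized steady-state equations could be solved for a real unit change of drive. This would put 1 in the range of $M(0)$, so $G_A\ne0$.

All nearby steady states lie on $v=0$, so $G$ vanishes on $A=\sqrt{Q(z)}$. Dividing by $A^2-Q$ gives Eq. (13) with $\mu\ne0$. At a nearby stable state, $Q'>0$ and the eigenvalue $-\mu Q'$ is negative. Hence $\mu>0$.

The coordinates depend on $A$, so a jump of the drive shifts $z$ by at most $L|A'-A|$, for some constant $L$. Since $Q'=0$ at the base point, we may shrink the neighborhood until $L|Q'|<A+A'$ throughout. Then $|Q(z)-A^2|<|A'^2-A^2|$ whenever $|z-I|\le L|A'-A|$. On this interval, $A'^2-Q$ has the sign of $A'-A$. The shift therefore crosses no root, and Eq. (13) gives the last claim. ∎

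**Theorem 2.** *Fix $N\ge2$, any signs $\sigma_j$ and any $A_{\max}>A_*$. There is a nonempty open set of parameters for which the chain (1) with the filter (6) has the following properties.*

*(a) Sweeps in $[0,A_{\max}]$ visit only LS and HS, which form a single hysteresis loop.*

*(b) On an interval of drives, exactly $(3^N+1)/2$ stable states coexist, and $(3^N-3)/2$ of them are fully hidden.*

*(c) For each holding drive in this interval, rectangular pulses of one fixed height take LS to any of these states. Each state is obtained for an open set of pulse durations.*

*Proof.* Fix the gains by Lemma 2. Then Lemma 3 applies at $(\lambda_*,A_*)$, say for $|z-n_*|\le r$. Choose $\eta>0$ so small that, for drives in the window $|A-A_*|\le\eta$, the steady state (9) has $|I-n_*|<r/2$. We also require that jumps within the window shift $z$ by less than $r/2$ and keep $v$ well inside the coordinate neighborhood.

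Now choose $\lambda$ by Lemma 1. Let $A_\uparrow^2$ be the first maximum of $Q$ and $A_\downarrow^2$ its last minimum. If $\lambda$ is close enough to $\lambda_*$, then:

- all steady states for drives in the window still have $|I-n_*|<r/2$;
- both $A_\downarrow$ and $A_\uparrow$ lie within $\eta/2$ of $A_*$;
- for $A\in[0,A_{\max}]$ with $|A-A_*|\ge\eta/2$, the steady state is unique and stable.

The last property follows from Lemmas 1 and 2 and compactness. Call the first rising branch of $Q$ LS and the last one HS.

We first treat sweeps. For $|A-A_*|\ge\eta/2$, small steps follow the unique stable state. Inside the window, Lemma 3 decides each step. A step from LS to $A'\le A_\uparrow$ meets LS first. For $A'>A_\uparrow$, the only root lies on HS, because the first maximum is the highest. Likewise, a step from HS stays on HS if $A'\ge A_\downarrow$. Otherwise the only root lies on LS, because the last minimum is the lowest. This proves (a).

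Next, take $A^2$ between the highest minimum and the lowest maximum. Equation (3) has $3^N$ simple roots, of which $(3^N+1)/2$ have $Q'>0$. All of these are stable by Eq. (13) and the contraction of $v$. Each rising branch other than LS and HS starts at a minimum above $A_\downarrow^2$ and ends at a maximum below $A_\uparrow^2$. It is therefore fully hidden, which proves (b).

Finally, start on LS at such a drive $A_h$. Raise the drive to a fixed $A_p\in(A_\uparrow,A_*+\eta)$ for a time $\tau$, and then restore it. Let $Z(\tau)$ be the coordinate $z$ just after the drive is restored. This function is continuous, and $Z(0)$ is the smallest root of $Q=A_h^2$.

As $\tau\to\infty$, the system approaches HS at $A_p$. The shift on restoring the drive crosses no root, so $Z(\tau)$ eventually exceeds the largest root of $Q=A_h^2$. Hence $Z$ passes through every stable root. By Eq. (13), each of them attracts an open interval of $z$, which proves (c). All conditions imposed on $\lambda$ are open. ∎

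*Hidden states without feedback.* The passive reciprocal chain already hides exponentially many states. Here the mechanism is an avalanche, as in hysteron networks [6,7]: a jump of the driven cavity forces all the others to follow.

**Theorem 3.** *Let $u=0$, and fix $N\ge2$ and any signs $\sigma_j$. There is a nonempty open set of parameters for which Eq. (1) has $2^N$ coexisting stable states, of which $2^N-2$ are hidden. The ratio $A_{\max}/A_\uparrow$ can be as large as desired. A pulse shaped in amplitude and phase takes any of these states exactly to any other.*

*Proof.* Begin with $g=0$ and Eq. (10). Fix any $\theta>0$, and put $\theta_j=\beta^{j-1}\theta$ with $\beta$ slightly below 3, so that every $a_j<1$. At $A^2=\bar q$, the $3^N$ simple roots of Eq. (11) persist. Each cubic in Eq. (10) thus has three distinct solutions, two of which have $|X_j|>1$. The Jacobian is block triangular, and $q_j'$ is a positive multiple of $X_j^2-1$. By Eq. (8), all these states are hyperbolic and exactly $2^N$ are stable.

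Define LS by taking the smallest root at every stage. Then $X_N\le-1$, and $X_j<-\sqrt3$ for $j<N$. This branch is stable until it ends in a nondegenerate fold at $X_N=-1$, which defines $A_\uparrow$. The largest roots similarly define HS, which ends at $X_N=1$ and defines $A_\downarrow$.

Consider the orbit that leaves the LS fold. A single cavity with constant input is a planar system with bounded orbits and divergence $-2$. It has no periodic orbits and no homoclinic or heteroclinic cycles. By the Poincaré–Bendixson theorem, cavity $N$ converges to its only other steady state, $X_N=2$.

Whenever $X_{j+1}\ge2>2a_j$, cavity $j$ has a single steady state, with $X_j>2$. This state is stable, and it is globally attracting by the same planar argument. A bounded orbit whose input converges to such a value converges to that state [14]. By induction, the whole chain converges to HS. Reversing the signs of the $X_j$ shows that the orbit leaving the HS fold converges to LS.

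Now fix $A_{\max}>A_\uparrow$ and take $g>0$ small. The hyperbolic states and both folds persist, and Lemma 3 applies at each fold. Small steps that do not pass a fold stay on their branch. After a small step past a fold, Eq. (13) carries the orbit to a fixed value of $z$, at a point close to the outgoing orbit just studied. Attraction to a stable state is an open condition on the initial point and the parameters, so the destination is unchanged. Sweeps therefore visit only LS and HS. The same argument covers small changes of all other parameters.

For the pulse, we use the fact that $\phi_1$ is a flat output [15]. Choose a smooth $\phi_1(t)$ equal to its initial steady value for $t\le0$ and to its target value for $t\ge T$. Equation (2) determines $\phi_2(t),\dots,\phi_N(t)$ in turn, and then a complex drive $A(t)$. This drive equals the holding value outside $[0,T]$ and produces the required transition. ∎

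For $N=2$, the unmodified equation of Ref. [3] thus supports two coexisting hidden states at suitable parameters.

*Conclusions and outlook.* The largest number of states that an end-driven chain of $N$ Kerr cavities with linear feedback can hide inside a bistable loop is exactly $(3^N-3)/2$. One linear filter mode suffices to reach it, and pulse duration alone then selects the state. For two cavities the limit is three hidden states, compared with the one observed in Ref. [3].

These are existence results, and we have not estimated parameter tolerances or lifetimes under noise. The maximal design is delicate: by Eq. (11), its loop has a relative width of order $e^{-3^N\theta}$, with $\theta$ large. The passive design allows any $\theta$, and hence a wide loop. Both designs use weak coupling and strongly graded Kerr coefficients. As in Ref. [3], the states are hidden from amplitude sweeps at fixed frequency, and we have counted only steady states.

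Two questions remain open. Without feedback, the maximal number of hidden states lies between $2^N-2$ and $(3^N-3)/2$, and we do not know its value. We also do not know whether the ternary limit can be reached with a wide loop. The case $N=2$, which needs one added linear link from cavity 1 to cavity 2, is a natural first test for programmable electroacoustic platforms.
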